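# A short elementary proof of the polygon aggregation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blank et al. proved that a cover of given polygons minimizing area plus α times perimeter exists, is bounded by input edges and circular arcs of radius α, and can be computed in Õ(n⁴) time. Their proof rests on the compactness and regularity theory of sets of finite perimeter. We give a short proof of the same theorem that uses neither. We allow boundary curves to cross and show that this does not lower the optimum. Existence then follows from Arzelà–Ascoli, and the circular arcs from one application of Cauchy–Schwarz.

## 1. The theorem and what is new

A *circular polygon* is a polygon whose edges are segments or circular arcs, of any radii, that bulge into the polygon. The input is a set of interior-disjoint circular polygons with $n$ vertices in total. Their union is $B$. The polygons may touch, and we split each edge at any input vertices lying on it.

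A *solution* is a finite set of disjoint compact regions, with piecewise differentiable boundary curves, whose union $S$ contains $B$. We identify the solution with $S$. Boundary curves are oriented with $S$ on their left. As in any union of cells of a subdivision, they may touch at isolated points. Given $\alpha\in[0,\infty]$, we minimize $A(S)+\alpha P(S)$, where $A$ is area and $P$ is perimeter. For $\alpha=\infty$ we minimize $P(S)$.

Put $T(m)=m\log^3m/(\log\log m)^2$. Arithmetic and elementary functions of real numbers take unit time. We prove the main theorem of Blank, Eppstein, Haunert, Haverkort, Kolbe, Mayer, Mutzel, Naumann and Sauer [1], together with their description of optimal solutions.

**Theorem 1.** *For every $\alpha\in[0,\infty]$, an optimal solution exists and can be computed in $O(T(n^4))$ time.*

A *free arc* of a closed curve is a maximal portion of it that lies outside $B$. A semicircle of radius $\alpha$ is *degenerate* if it joins the interiors of two parallel straight edges, or joins a vertex to the interior of a circular edge centred at that vertex.

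**Theorem 2.** *Let $0<\alpha<\infty$. The boundary of every optimal solution has finitely many free arcs, and each of them*

- **(a)** *is a clockwise arc of radius $\alpha$ with both ends on $\partial B$, tangent to $\partial B$ at any end that is not a vertex;*
- **(b)** *has central angle at most $\pi$;*
- **(c)** *makes an angle of at least $\pi$ with $\partial B$ at each end, measured on the right of the arc;*
- **(d)** *lies in $\operatorname{conv}B$.*

*Among the optimal solutions there is one of least perimeter, and it has no degenerate free arc.*

Section 6 also recovers the finer time bound of [1] in terms of the size of their subdivision. The parametric problem, which [1] treats separately, is not considered here.

**Previous work.** Rottmann et al. [2] solved the problem by a minimum cut when $S$ must be a union of cells of a given subdivision. The only proof of Theorem 1 that I know is the one in [1]. It works with regions throughout, so it must first establish regularity and then keep each local modification away from the rest of the boundary.

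**What is new.** The contribution is the proof, and chiefly Lemma 3. That lemma lets us modify one strand of the boundary while ignoring all others.

| Step | In [1] | Here |
|---|---|---|
| Existence | Compactness for sets of finite perimeter, and regularity of perimeter almost-minimizers [3] | Arzelà–Ascoli and Lemma 3 |
| Arcs of radius $\alpha$ | Isolation lemma, left-sidedness lemma, sharp isoperimetric inequality, optimization over the radius | Cauchy–Schwarz |
| Angles at the ends | Continuous deformation of arcs | Cutting a corner by a chord |

The count of circle centres, the exchange of a long arc for a short one, and the sliding of semicircles follow [1] and are proved again below. The cut construction follows [1, 2, 4]. Minimizing length plus a line integral over families of curves is a known method for magnetic geodesics [5, 6]. Winding numbers and uncrossing are used for another enclosure problem in [7]. Inequality (2) below is the classical calibration for Dido's problem.

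Beyond textbook facts we use one result, which [1] also uses.

**Planar cuts** ([8]; [9, Corollary 1]). *In a planar graph of size $m$ with nonnegative real capacities, a maximum flow, and hence a minimum cut, between a set of sources and a set of sinks can be computed in $O(T(m))$ time.*

## 2. Cycles

For $\alpha=0$, the solution $B$ is optimal. For $0<\alpha<\infty$, scaling by $1/\alpha$ reduces the problem to $\alpha=1$. So we minimize
$$g(S)=P(S)+\kappa A(S),$$
where $\kappa=1$, or $\kappa=0$ if $\alpha=\infty$. Let $\mathrm{OPT}$ be the infimum of $g$ over all solutions.

Let $\Omega=\mathbb R^2\setminus\operatorname{int}B$. Because edges bulge into the polygons, $\Omega$ has two properties.

- **(Ω1)** Near a point of $\partial B$ that is not a vertex, $\Omega$ coincides with a closed half-plane or disc.
- **(Ω2)** For each $p\in\Omega$ and all $q\in\Omega$ close enough to $p$, the segment $pq$ lies in $\Omega$.

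Property (Ω2) needs checking only at a vertex $p$. There $\Omega$ is locally a union of sectors with apex $p$, whose sides are straight or curve into the sector. Such a sector is star-shaped about $p$.

The *cost* of a rectifiable path $\gamma$ is
$$c(\gamma)=\operatorname{length}(\gamma)+\kappa\int_\gamma x\,dy .$$
A *cycle* $\Gamma$ is a finite family of closed rectifiable curves, which may cross and overlap arbitrarily. We write $c(\Gamma)$ for its total cost, $L(\Gamma)$ for its total length, and $w$ for its total winding number. Let $N(\Gamma)$ be the area of the set $\{w<0\}$. We call $\Gamma$ *admissible* if
$$\Gamma\subset\Omega,\qquad w\ge1\text{ on }\operatorname{int}B,\qquad N(\Gamma)<1 .$$
The last condition rules out large clockwise circles, which have negative cost when $\kappa=1$. The boundary of a solution $S$ is admissible, with $w=\mathbf 1_S$, and Green's formula gives $c(\partial S)=g(S)$.

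For any cycle in $\Omega$, the function $w$ is constant on each of the finitely many components of $\operatorname{int}B$. Fix $a\in(0,1)$ smaller than the area of each component. We use three elementary facts.

**Stability.** Suppose an admissible cycle with $N=0$ is changed into another cycle in $\Omega$, and $w$ changes only on a set of area at most $a$. By the choice of $a$, the new cycle is admissible, with $N\le a$.

**Small loops.** A closed curve of length $\ell$ lies in a disc of radius $\ell/2$. So its winding number vanishes outside a set of area at most $\ell^2$, and $|\oint x\,dy|\le\ell^2$.

**Limits.** Suppose $\Gamma_j\to\Gamma$ uniformly, curve by curve, with bounded lengths. Then $L(\Gamma)\le\liminf L(\Gamma_j)$. The integrals $\oint x\,dy$ converge, by integration by parts. At each point off $\Gamma$, the winding numbers of $\Gamma_j$ and $\Gamma$ eventually agree. Since $\Gamma$ has area zero, bounded convergence gives $N(\Gamma_j)\to N(\Gamma)$.

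## 3. Crossings do not help

**Lemma 3.** *Every admissible cycle satisfies*
$$c(\Gamma)\ge\mathrm{OPT}+N(\Gamma).\tag{1}$$
*If it lies in a finite union of segments and circular arcs, then some solution $S$ has $g(S)\le c(\Gamma)$ and $P(S)\le L(\Gamma)$.*

*Proof.* Suppose first that $\Gamma$ lies in such a union, which we view as a plane graph. Deleting backtracking inside edges does not increase $L$, and changes neither $w$ nor $\oint x\,dy$. So we may assume that $\Gamma$ consists of closed walks.

For $k\ge1$, let $S_k$ be the closure of $\{w\ge k\}$ and $U_k$ the closure of $\{w\le-k\}$. These are unions of bounded faces, and $S_1$ is a solution. An edge across which $w$ jumps by $m$ is traversed at least $m$ times, and it bounds exactly $m$ of these sets. Together with Green's formula, this gives
$$L(\Gamma)\ge\sum_k\bigl(P(S_k)+P(U_k)\bigr),\qquad \oint_\Gamma x\,dy=\iint w=\sum_k\bigl(A(S_k)-A(U_k)\bigr).$$
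The projection of $U_k$ to either axis has measure at most $P(U_k)/2$, so $A(U_k)\le P(U_k)^2/4$. Since $A(U_k)\le N(\Gamma)<1$, it follows that $P(U_k)\ge2A(U_k)$. Hence
$$c(\Gamma)\ge\sum_k g(S_k)+\sum_kA(U_k)\ge g(S_1)+N(\Gamma).$$
Both claims follow, with $S=S_1$.

Now let $\Gamma$ be any admissible cycle. For each of its curves $\gamma$, (Ω2) gives an arbitrarily short interval around each parameter $t$ on which all segments $\gamma(t)\gamma(t')$ lie in $\Omega$. Take a minimal finite subcover by such intervals. Their centres, alternating with points in the overlaps of consecutive intervals, define an inscribed polygon in $\Omega$.

This yields polygonal cycles $\Gamma_j\to\Gamma$ in $\Omega$ with $L(\Gamma_j)\le L(\Gamma)$. By the limit facts they are eventually admissible. So they satisfy (1), and (1) passes to the limit. ∎

Call an admissible cycle *tight* if its cost is $\mathrm{OPT}$. By (1), a tight cycle has $N=0$.

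To break ties, let $(\mathrm{OPT},P^*)$ be the lexicographically smallest point in the closure of the set of pairs $(g(S),P(S))$. It exists because $0\le P\le g$.

**Lemma 4.** *There is a tight cycle of length at most $P^*$.*

*Proof.* Take solutions $S_j$ with $g(S_j)\to\mathrm{OPT}$ and $P(S_j)\to P^*$. Let $M\ge1$ bound their perimeters. Discard any regions that miss $B$. The remaining regions lie within distance $M$ of $B$.

From $\partial S_j$ delete all curves shorter than $a/M$, and call the result $\Gamma_j$. A deleted curve of length $\ell$ has cost at least $\ell-\ell^2>0$, so $c(\Gamma_j)\le g(S_j)$. The winding number changes only on a set of area at most $\sum\ell^2\le(a/M)M=a$. By stability, $\Gamma_j$ is admissible, with $N\le a$.

Each $\Gamma_j$ has at most $M^2/a$ curves, each with an $M$-Lipschitz parametrization on $[0,1]$. By Arzelà–Ascoli, a subsequence converges uniformly. The limit is admissible, has length at most $P^*$, and has cost at most $\mathrm{OPT}$. By (1) it is tight. ∎

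*Remark.* Allowing solutions with countably many boundary curves would change nothing. If there are infinitely many, the same deletion gives a strictly cheaper admissible cycle, so the solution costs more than $\mathrm{OPT}$.

## 4. The shape of a tight cycle

We discard constant curves and parametrize the others by arc length.

**Lemma 5.** *A tight cycle has finitely many free arcs. If $\kappa=0$, they are segments between vertices. If $\kappa=1$, they run clockwise along unit circles and are tangent to $\partial B$ at ends that are not vertices.*

*Proof.* Suppose a subpath is replaced by a path in $\Omega$ with the same ends, and both lie in a disc of area at most $a$. Then $w$ changes only in that disc, so the cycle stays admissible. By (1), *no such replacement is cheaper*. It does not matter whether the new path crosses other strands.

**Shape.** Consider a sufficiently short subpath around a point outside $B$. If $\kappa=0$, it is no longer than its chord, so it is straight.

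Let $\kappa=1$. Rotating or translating the coordinates changes $x\,dy$ by an exact form, which does not affect comparisons between paths with the same ends. So assume that the subpath runs from $(-d,0)$ to $(d,0)$, with $d\ge 0$. In the strip $|x|<1$, the vector $(\sqrt{1-x^2},-x)$ has length one. By Cauchy–Schwarz, every unit-speed path in the strip with these ends has cost
$$\int(1+xy')\,ds\ \ge\ \int\sqrt{1-x^2}\;x'\,ds\ =\ \int_{-d}^{d}\sqrt{1-x^2}\,dx.\tag{2}$$
Equality holds exactly when $(x',y')=(\sqrt{1-x^2},-x)$ almost everywhere. That means the path is the short clockwise unit arc between its ends. This arc is an allowed replacement, so the subpath must equal it. Hence each free arc runs clockwise along one unit circle.

**Ends.** Suppose a free arc of a curve $\gamma$ arrives, with unit tangent $\tau$, at a point $p=\gamma(0)\in\partial B$ that is not a vertex. Let $\nu$ be the unit normal at $p$ pointing into $\Omega$. If the arc is not tangent to $\partial B$, then $\langle\tau,\nu\rangle=-\eta<0$. Write
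$$\gamma(-\varepsilon)=p-\varepsilon\tau+O(\varepsilon^2),\qquad \gamma(\varepsilon)=p+\varepsilon z .$$
Here $|z|\le1$, and $\langle z,\nu\rangle\ge0$ by (Ω1). Thus $|z-\tau|\ge\eta$, and the parallelogram law gives $|z+\tau|\le\sqrt{4-\eta^2}$.

The chord from $\gamma(-\varepsilon)$ to $\gamma(\varepsilon)$ lies in $\Omega$ by (Ω1). Using it saves length at least $(2-\sqrt{4-\eta^2})\,\varepsilon-O(\varepsilon^2)$ and changes $\int x\,dy$ by $O(\varepsilon^2)$. For small $\varepsilon$ this is a cheaper replacement, a contradiction. The start of an arc is treated symmetrically.

So the arc is tangent at $p$, and near $p$ it lies in the interior of the half-plane or disc of (Ω1). This is impossible for a segment. For a unit arc, it forces the edge to be straight or of radius greater than $1$, and the centre of the arc to be $p+\nu$.

**Finiteness.** It suffices to bound the lengths of free arcs from below. For $\kappa=0$ this is clear, because they join distinct vertices.

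For $\kappa=1$, suppose a free arc has an end on $f$, where $f$ is a vertex or the interior of an edge. Then its centre lies on the following *locus* $Z_f$:

- for a vertex, the unit circle around it;
- for a straight edge, the parallel line at distance $1$ on its outer side;
- for an edge of radius $r>1$, the concentric circle of radius $r-1$.

The centre and $f$ determine the end, which lies at distance $1$ from the centre along the normal of $Z_f$.

Two distinct loci meet in at most two points. So only $O(n^2)$ arcs have distinct loci at their two ends. If the two loci coincide, the two ends lie on the same normal. They are then equal or antipodal, and the arc has length at least $\pi$. A free arc without ends has length at least $2\pi$. ∎

We record one consequence of the list. If the loci coincide and the ends are distinct, then the arc is a degenerate semicircle. Indeed, a common line comes from two parallel edges. A common circle, with one end on each side of it, comes from a vertex and an edge of radius $2$ centred at that vertex.

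**Corollary 6.** *An optimal solution of least perimeter exists.*

*Proof.* By Lemma 5, the cycle of Lemma 4 lies in the union of $\partial B$ and finitely many arcs. Lemma 3 turns it into a solution with $g\le\mathrm{OPT}$ and $P\le P^*$. ∎

## 5. Proof of Theorem 2

Let $\kappa=1$ and let $S$ be optimal. Then $\partial S$ is a tight cycle, so Lemma 5 applies. In particular, $\partial S$ consists of finitely many segments and circular arcs.

Suppose a path $\beta\subset\partial S$ and a path $\beta'$ with the same ends bound a region $R$ on the right of $\beta$, and that $\beta'$ is shorter by $s$. Then $S\cup R$ is a solution with perimeter at most $P(S)-s$ and area at most $A(S)+A(R)$. Therefore
$$s\le A(R),\quad\text{and } s=A(R)>0\text{ is impossible if } S\text{ has least perimeter.}\tag{3}$$
We apply this three times.

**Corners.** Suppose that at some boundary point, a sector of the complement of $S$ has angle less than $\pi$. Cut it off by a chord at distance $\varepsilon$ from the apex. Then $s=\Theta(\varepsilon)$ and $A(R)=O(\varepsilon^2)$, contradicting (3). So all such sectors have angle at least $\pi$. They avoid $B$, which proves (c).

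**Long arcs.** Suppose $\partial S$ contains a clockwise unit arc, free or not, of angle $\pi+\varphi$ with $0<\varphi<\pi$. Let $\beta'$ be the clockwise unit arc of angle $\pi-\varphi$ with the same ends. A unit arc of angle $\theta$ and its chord enclose area $(\theta-\sin\theta)/2$. Hence
$$A(R)=\varphi+\sin\varphi<2\varphi=s,$$
contradicting (3). This proves (b). It also excludes full circles, so (a) follows from Lemma 5.

**Degenerate semicircles.** Suppose $S$ has least perimeter and has a degenerate free arc. Consider an end of it in the interior of an edge. The adjacent sector of the complement has angle at least $\pi$, and hence exactly $\pi$ by (Ω1). So $\partial S$ continues tangentially past this end. It cannot continue by a free arc, because that would extend the semicircle to a long arc. It therefore continues along the edge.

Now move the semicircle towards its concave side by a small amount $t$.

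- Between parallel edges, translate it by $t$. It sweeps a region of area $2t$ and cuts length $t$ from the boundary on each edge.
- Between a vertex and an edge of radius $2$, rotate it about the vertex by the angle $t$. It sweeps a region of area $\frac12\cdot2^2t=2t$ and cuts length $2t$ from the boundary on the edge.

In both cases $s=A(R)>0$, contradicting (3).

Finally, clipping $S$ to the convex polygon $\operatorname{conv}B$ does not increase its perimeter. By optimality it removes no area, which proves (d). With Corollary 6, this completes the proof. ∎

## 6. Proof of Theorem 1

**Candidate arcs.** For $\kappa=1$, let $F$ be the set of nondegenerate arcs that satisfy (a)–(d) and meet $B$ only at their ends. By Section 4, each has its centre at an intersection of two distinct loci. For $\kappa=0$, let $F$ be the set of segments between vertices that meet $B$ only at their ends.

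In either case there are $O(n^2)$ possibilities, and each can be tested in $O(n)$ time. So we can list $F$ in $O(n^3)$ time.

Let $D$ be the arrangement of $F$ and the input edges. It is formed by $O(n^2)$ segments and circular arcs, so $|D|=O(n^4)$. A plane sweep constructs it in $O(|D|\log n)$ time. By Corollary 6, together with Theorem 2 (or Lemma 5 if $\kappa=0$), some optimal solution is a union of closed bounded faces of $D$.

**The cut.** Take the planar dual of $D$, and give each dual edge the length of its primal edge as capacity. Make the faces inside $B$ sources, and make the unbounded face a sink. Attach to each bounded face $\phi$ its own new sink, by an edge of capacity $\kappa A(\phi)$. The graph remains planar and has size $O(|D|)$.

The source sides of cuts are exactly the sets of bounded faces that cover $B$. The closed union $S$ of such a set is a solution, and the capacity of the cut is $P(S)+\kappa A(S)$. A minimum cut therefore gives an optimal solution, and it can be found in $O(T(|D|))$ time. The total time is
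$$O\bigl(n^3+T(|D|)\bigr)\subseteq O\!\left(n^4\,\frac{\log^3n}{(\log\log n)^2}\right).\qquad∎$$

**The bound in terms of the subdivision.** Blank et al. also state their running time as $O(T(|\mathcal D_C|))$. Here $\mathcal D_C$ is the subdivision of $\operatorname{conv}B\setminus B$ induced by the input edges and their candidate set $F_\alpha$. Their proof of that bound takes the list of candidate arcs as given.

For $0<\alpha<\infty$, the set $F_\alpha$ contains all arcs that satisfy (a)–(c) and do not cross $B$, with two exceptions. It omits arcs between the interiors of parallel straight edges, and arcs between a vertex and the interior of an edge centred at it. In these cases the two loci are parallel or concentric, so they meet only if they coincide. Our set $F$ therefore omits such arcs too. The set $F_\infty$ contains all segments between vertices that do not cross $B$.

Thus $F\subseteq F_\alpha$, and every arc of $F$ lies in $\operatorname{conv}B$. It follows that $|D|=O(|\mathcal D_C|)$. Once $F$ is listed, our algorithm also takes $O(T(|\mathcal D_C|))$ time.

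## References

1. L. Blank, D. Eppstein, J.-H. Haunert, H. Haverkort, B. Kolbe, P. Mayer, P. Mutzel, A. Naumann, J. Sauer. Bicriteria polygon aggregation with arbitrary shapes. *ESA 2026*, LIPIcs 388, 11:1–11:23. Full version: arXiv:2507.11212.
2. P. Rottmann, A. Driemel, H. Haverkort, H. Röglin, J.-H. Haunert. Bicriteria aggregation of polygons via graph cuts. *GIScience 2021, Part II*, Article 6.
3. F. Maggi. *Sets of Finite Perimeter and Geometric Variational Problems*. Cambridge University Press, 2012.
4. M. Abrahamsen, P. Giannopoulos, M. Löffler, G. Rote. Geometric multicut: shortest fences for separating groups of objects in the plane. *Discrete Comput. Geom.* 64 (2020).
5. I. A. Taimanov. Closed extremals on two-dimensional manifolds. *Russian Math. Surveys* 47 (1992).
6. L. Asselle, G. Benedetti, M. Mazzucchelli. Minimal boundaries in Tonelli Lagrangian systems. arXiv:1705.02488.
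7. T. Biedl, É. Colin de Verdière, F. Frati, A. Lubiw, G. Rote. Finding a shortest curve that separates few objects from many. *SoCG 2025*, LIPIcs 332, Article 18.
8. G. Borradaile, P. N. Klein, S. Mozes, Y. Nussbaum, C. Wulff-Nilsen. Multiple-source multiple-sink maximum flow in directed planar graphs in near-linear time. *SIAM J. Comput.* 46 (2017).
9. P. Gawrychowski, A. Karczmarz. Improved bounds for shortest paths in dense distance graphs. *ICALP 2018*. Cited from arXiv:1602.07013.
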